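\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{scho}[thm]{Scholium}
\newtheorem{defi}[thm]{Definition}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\Proof}{\noindent{\em Proof}\,:\ }
\newcommand{\qed}{\hfill{\it Q.e.d.}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boxtimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}

\begin{document}

\title{\bf Finite Quantum Groupoids.\\
Markov Traces and the Range of the Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $H$ is a finite Hopf algebroid over an arbitrary field then the
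traces that are Markov for both inclusions of the base algebra are
classified by the cells of projective $H$-modules. When there is only
one cell the Markov trace is unique and faithful. This covers every
finite dimensional weak Hopf algebra with trivial hypercenter,
semisimple or not. With several cells a faithful Markov trace need not
exist. We determine the exact set of Markov indices $\delta$ in the one
cell case. It is discrete, it does not depend on the field, and its
least non-integer element is $(7+3\sqrt5)/2$. For weak $C^*$-Hopf
algebras we determine all pairs $(\delta,I)$ formed by the Markov and
the Haar index. In particular $I\geq\delta+\delta^{-1}$ unless $\delta$
is an integer, and this bound is attained.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper takes up the dimension theory of weak Hopf algebras (WHA's)
developed by B\"ohm and Szlach\'anyi in \cite{II}. We refer to that
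paper as II and to its predecessor \cite{I} as I, and we keep their
notation. Statements of II are numbered as in the arXiv version.

Let $A$ be a $C^*$-WHA with trivial hypercenter. Theorem II.4.4 says
that a single trace on $A$ is Markov for both $A^L\subset A$ and
$A^R\subset A$. All connected components of these inclusions have the
same index $\delta$, which is also the Perron-Frobenius eigenvalue of
the regular dimension matrix. A second invariant, the Haar index $I$,
satisfies $I\geq\delta$, and for weak Kac algebras the two are one and
the same integer (Theorem II.5.2). We ask how much of the hypotheses is
needed, and which numbers occur as $\delta$ and $I$.

Nikshych \cite{N} removed the $C^*$-structure for semisimple
biconnected WHA's over $\mathbb C$, using the Frobenius-Perron
dimensions of \cite{ENO}. Those dimensions exist in every finite tensor
category \cite{EO}, so they are also available for non-semisimple WHA's
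with simple unit object. They depend on rigidity, however. The most
general finite quantum groupoids, the finite Hopf algebroids of
\cite{Sch2,KSz,BSz1}, may have a non-semisimple base. Their module
categories need not be rigid, and the monoidal product need not be
exact.

Sections 2 and 3 treat this general case, over any field. The
indecomposable projective modules fall into {\em cells}, and each cell
carries exactly one extremal Markov trace (Theorem \ref{class}). If
there is only one cell the Hopf algebroid is called {\em transitive},
and the conclusions of Theorem II.4.4 hold for it (Theorem
\ref{markov}). Every finite dimensional WHA is a direct sum of
transitive ones, so for WHA's no hypothesis remains. For Hopf
algebroids some hypothesis is necessary: Subsection \ref{ss:counter}
gives an indecomposable one with no faithful Markov trace. Cells are
used here as in the work of Kildetoft and Mazorchuk \cite{KM} on
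positively based algebras.

In Section 4 we prove that the Markov indices of the transitive finite
Hopf algebroids over a given field are exactly the spectral radii
\begin{equation}\label{range1}
\delta\ =\ \rho(NC'N^tC)\,,
\end{equation}
where $N$ is a matrix of strictly positive integers and $C,C'$ are
square matrices of non-negative integers with strictly positive
diagonals. The main step is a projectivity theorem, which we deduce from
the Markov property. It is of the same kind as the theorems of Skryabin
\cite{Sk} and of Coulembier, Stroi\'nski and Tubbenhauer \cite{CST}.
The idea of proving projectivity by a Perron-Frobenius count of
projective covers comes from \cite{KMMZ}.

Section 5 returns to $C^*$-WHA's. Integrality criteria for $\delta$ were
given in II and \cite{NV}, and the inequality $I\geq\delta$ is recorded
in II and \cite{Sz}. We replace this inequality by a complete
description. Apart from $\delta=I\in\{1,2,3\}$, the pairs that occur are
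exactly those with
\begin{equation}\label{range2}
4\ \leq\ \delta\ =\ \|N\|^2\,,\qquad \|N\|_2^2\ \leq\ I
\end{equation}
for some matrix $N$ of strictly positive integers. Here $\|\cdot\|$ is
the operator norm and $\|\cdot\|_2$ the Hilbert-Schmidt norm. The
examples realizing (\ref{range1}) and (\ref{range2}) are collected in
Section 6.

We do not determine which values in (\ref{range1}) come from
non-semisimple WHA's, nor which pairs in (\ref{range2}) come from
biconnected $C^*$-WHA's.

\section{Representations of finite Hopf algebroids}

Algebras and modules are finite dimensional over a field $k$, and
modules are left modules, unless stated otherwise. For an algebra $B$ we
write $\Sec B$ for the set of isomorphism classes of simple modules and
$K_0(B)$ for the Grothendieck group of projective modules.

\subsection{Monoidal structure}

Let $H$ be a left bialgebroid over $R$ \cite{KSz}. The source
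$s\colon R\to H$ and the target $t\colon R^{op}\to H$ have commuting
ranges, so every $H$-module is an $R$-bimodule by $rvr'=s(r)t(r')v$. The
counit $\eps\colon H\to R$ is a bimodule map with $\eps(1)=1$. The
monoidal product $V\bx W$ is $V\otimes_RW$, on which $H$ acts through
the coproduct. The unit object is $R$ with the action
$x\cdot r=\eps(xs(r))$. We write $H\otimes_s-$ and $H\otimes_t-$ for
induction along $s$ and $t$.

\begin{defi}
$H$ is a {\em finite Hopf algebroid} if the bimodule $H$ is projective
on either side and both Galois maps
\begin{align*}
H\otimes_sH&\to H\bx H\,,& x\otimes y&\mapsto x_{(1)}y\otimes x_{(2)}\,,\\
H\otimes_tH&\to H\bx H\,,& x\otimes y&\mapsto x_{(1)}\otimes x_{(2)}y
\end{align*}
are bijective.
\end{defi}

A bijective antipode in the sense of \cite{BSz1} makes both Galois maps
bijective. A WHA $A$ is a finite Hopf algebroid over the separable
algebra $R=A^L$, with $s$ the inclusion and $t=S^{-1}|_{A^L}$, so that
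$t(R)=A^R$ \cite{Sch3}.

\begin{lem}\label{proj}
For an $H$-module $V$ and a left $R$-module $X$ there are isomorphisms
of $H$-modules
\[
H\otimes_sV\cong V\bx H\,,\qquad H\otimes_tV\cong H\bx V\,,\qquad
H\otimes_s(V\otimes_RX)\cong V\bx(H\otimes_sX)\,.
\]
\end{lem}
\Proof The Galois maps are left $H$-linear, and right $H$-linear in
$y$. Applying $-\otimes_HV$ gives the first two isomorphisms. The first
one is $x\otimes v\mapsto x_{(1)}v\otimes x_{(2)}$. By the bialgebroid
identity $x_{(1)}t(r)\otimes x_{(2)}=x_{(1)}\otimes x_{(2)}s(r)$ it
turns the right action of $R$ on $V$ into right multiplication by $s(R)$
on $H$. Applying $-\otimes_RX$ gives the third.\qed

It follows that $H\bx H$ is a projective $H$-module. Hence
$K:=K_0(H)\otimes\mathbb R$ is an associative ring under $\bx$, possibly
without unit. It has the basis $Q_q$, $q\in\Sec H$, where $Q_q$ is the
projective cover of the simple module $L_q$, and its structure constants
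are non-negative. The class $\eta=[H]$ has strictly positive
coordinates. By Lemma \ref{proj}, restriction followed by induction is
$x\mapsto x\eta$ for $s$ and $x\mapsto\eta x$ for $t$. In particular
these two operations commute. Their matrices have strictly positive
diagonals, because the action maps $H\otimes_sQ_q\to Q_q$ and
$H\otimes_tQ_q\to Q_q$ split.

\subsection{Cells and invariant ideals}

Write $q\preceq p$ if $Q_p$ occurs in $\eta^iQ_q\eta^j$ for some
$i,j\geq0$. The equivalence classes of this preorder are the
{\em cells}. A set $\Sigma\subset\Sec H$ is {\em closed} if
$q\in\Sigma$ and $q\preceq p$ imply $p\in\Sigma$. Its span $K_\Sigma$ is
then an ideal of $K$. We call $H$ {\em transitive} if it has only one
cell.

An ideal $J\subset R$ is {\em invariant} if $s(J)H=t(J)H$ and this
subspace is a two-sided ideal of $H$. In that case $JV=VJ$ for every
$H$-module $V$. To compare the two notions we use the following standard
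facts.

\begin{scho}
Let $P$ be a projective module over an algebra $B$. Its trace ideal $J$,
the sum of the images of all maps $P\to B$, is idempotent. The images of
all maps $P\to X$ add up to $JX$. An indecomposable projective $P'$ is a
summand of $P$ iff $JP'=P'$. Every idempotent ideal of $B$ is the trace
ideal of a projective module.
\end{scho}

\begin{lem}\label{ideals}
The assignment $J\mapsto\Sigma=\{q\,|\,JQ_q=Q_q\}$ is a bijection from
the idempotent invariant ideals of $R$ to the closed sets. Here $J$ is
the trace ideal of $\bigoplus_{q\in\Sigma}Q_q$, both as a left and as a
right $R$-module. In particular $H$ is transitive iff $0$ and $R$ are
the only idempotent invariant ideals.
\end{lem}
\Proof Let $\Sigma$ be closed and put $Q=\bigoplus_{q\in\Sigma}Q_q$. Let
$\fk\subset H$ be the trace ideal of $_HQ$ and $J\subset R$ that of
$_RQ$. From $JQ=Q$ we get $\fk\subset s(J)H$. On the other hand $s(J)H$
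is the sum of the images of the left $R$-linear maps $f\colon Q\to H$.
The image of $f$ lies in that of the $H$-linear map
$H\otimes_sQ\to H$, $x\otimes v\mapsto xf(v)$, and all indecomposable
summands of $H\otimes_sQ$ belong to $\Sigma$. Therefore
\begin{equation}\label{traceideal}
\fk\ =\ s(J)H\,.
\end{equation}
In the same way $\fk=t(J')H$, where $J'$ is the trace ideal of $Q_R$.
Applying the counit gives $J=\eps(\fk)=J'$. So $J$ is idempotent and
invariant, and $JQ_q=\fk Q_q$ equals $Q_q$ exactly for $q\in\Sigma$.

Conversely, let $J$ be idempotent and invariant. Then $\fk=s(J)H$ is
idempotent, so it is the trace ideal of the $Q_q$ with $JQ_q=Q_q$. Thus
these $q$ determine $J=\eps(\fk)$. They form a closed set, because
$JQ=Q=QJ$ implies $J(Q\bx H)=Q\bx H$ and $(H\bx Q)J=H\bx Q$.\qed

\begin{lem}\label{idem}
If $q$ lies in the cell $c$ then there are $p,p'\in c$ such that both
$Q_q\bx Q_p$ and $Q_{p'}\bx Q_q$ have a summand in $c$.
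\end{lem}
\Proof Let $J$ and $J'$ be the ideals of the closed sets
$\Sigma=\{p\,|\,q\preceq p\}$ and $\Sigma'=\Sigma\setminus c$. The module
$\bar Q=Q_q/J'Q_q$ is non-zero, and it satisfies $\bar QJ=\bar Q$ and
$\bar QJ'=0$. Since $J$ is the trace ideal of the left $R$-modules $Q_p$
with $p\in\Sigma$, one of them has $\bar Q\otimes_RQ_p\neq0$. This $p$
is not in $\Sigma'$, for otherwise $Q_p=J'Q_p$ and the product would
vanish. Now $\bar Q\otimes_RQ_p$ is the quotient of $Q_q\bx Q_p$ by
$J'(Q_q\bx Q_p)$. So $Q_q\bx Q_p$ has a summand outside $\Sigma'$, and
this summand lies in $c$. Exchanging left and right gives $p'$.\qed

\begin{lem}\label{wha}
The invariant ideals of a WHA $A$ are the ideals $zA^L$ with $z$ a
hypercentral idempotent. Hence $A$ is transitive iff its hypercenter is
a field, and every WHA is a direct sum of transitive ones.
\end{lem}
\Proof Any ideal of $A^L$ has the form $zA^L$ with $z$ a central
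idempotent of $A^L$. If it is invariant, the commuting idempotents $z$
and $S^{-1}(z)$ generate the same right ideal, so they are equal. Since
$zA$ is a two-sided ideal, $(1-z)Az=0$. Applying $S^{-1}$ gives
$zA(1-z)=0$, so $z$ is central in $A$ and hence hypercentral. The
converse holds because $S$ fixes $A^L\cap A^R$ pointwise. Finally, the
hypercenter is a product of fields, and its minimal idempotents split
$A$ into a direct sum of WHA's.\qed

\section{The Markov trace}

\subsection{Markov traces and cells}

\begin{defi}
A {\em trace} on $H$ is a linear functional $\tau$ on $K$ with
$\tau(Q_q)\geq0$ for all $q$ and $\tau(\eta)=1$. It is {\em faithful} if
all $\tau(Q_q)>0$. It is a {\em Markov trace of index} $\delta$ if
\[
\tau(H\otimes_sQ)\ =\ \delta\,\tau(Q)\ =\ \tau(H\otimes_tQ)
\]
for all projective $H$-modules $Q$.
\end{defi}

For $k=\mathbb C$ such a $\tau$ is the same thing as the ordinary trace
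$\sum_q\tau(Q_q)\tr_{L_q}$, whose value on an idempotent $e$ is
$\tau(He)$. For a $C^*$-WHA the operation $H\otimes_s-$ has the matrix
$\Lambda^t\Lambda$, where $\Lambda$ is the inclusion matrix of
$A^L\subset A$. By the Appendix of II, a faithful trace is therefore
Markov of index $\delta$ iff both trace preserving conditional
expectations have index $\delta$. So the definition agrees with the one
in Theorem II.4.4.

\begin{thm}\label{class}
Let $H$ be a finite Hopf algebroid over any field.
\begin{description}
\item[i)] For each cell $c$ there is exactly one Markov trace $\tau_c$
whose support is $\{q\,|\,q\preceq c\}$. Its index $\delta_c$ is
strictly increasing in $c$.
\item[ii)] The Markov traces of index $\delta$ are the convex
combinations of the $\tau_c$ with $\delta_c=\delta$.
\item[iii)] A faithful Markov trace exists iff all maximal cells have
the same index.
\end{description}
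\end{thm}
\Proof Fix $c$ and put $\Sigma=\{p\,|\,c\preceq p\}$,
$\Sigma'=\Sigma\setminus c$. On $K_\Sigma/K_{\Sigma'}$, left and right
multiplication by $\eta$ are commuting non-negative matrices whose sum
is irreducible. By Lemma \ref{A1} there is a positive combination $w_c$
of all the $Q_q$, $q\in c$, such that
\[
\eta w_c\equiv\delta'w_c\,,\qquad w_c\eta\equiv\delta''w_c
\pmod{K_{\Sigma'}}\,.
\]
Let $\sigma$ be the functional on $K_\Sigma$ that adds up the
coordinates belonging to $c$, and put $\tau_c(x)=\sigma(w_cxw_c)$. Then
$\tau_c(x\eta)=\delta'\tau_c(x)$ and $\tau_c(\eta x)=\delta''\tau_c(x)$.
By Lemma \ref{idem}, $\tau_c$ is strictly positive on $c$. Taking
$x=\eta$ gives $\delta'=\delta''=:\delta_c$. After normalization
$\tau_c$ is a Markov trace.

If $\tau_c(Q_q)>0$ then $\eta Q_q\eta$ has a component in $c$, so
$q\preceq c$. If $q\preceq c$ then
$\tau_c(Q_q)=\delta_c^{-i-j}\tau_c(\eta^iQ_q\eta^j)>0$ for suitable
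$i,j$. So the support is as claimed.

Put $\Theta x=(\eta x+x\eta)/2\delta_c$, so that
$\tau_c\circ\Theta=\tau_c$. For $x\in K$ with non-negative coordinates
write $\Theta^nx=y_n+z_n$, where $y_n$ collects the components in $c$.
We claim that
\begin{equation}\label{leak}
\tau_c(z_n)\ \to\ 0\,.
\end{equation}
Since $\Theta$ has positive diagonal, there is an $m$ such that
$\Theta^mQ_q$ has a component in $c$ for every $q\preceq c$. If instead
$q\in c$ or $q\not\preceq c$, then $\Theta^mQ_q$ has no component
strictly below $c$. Hence $\tau_c(z_{n+m})\leq\theta\,\tau_c(z_n)$ for
some $\theta<1$ independent of $n$, which proves (\ref{leak}). For
$x=w_{c'}$ with $c'$ strictly below $c$ we have
$z_n\geq(\delta_{c'}/\delta_c)^nw_{c'}$ coordinatewise. Thus
(\ref{leak}) gives $\delta_{c'}<\delta_c$.

Now let $\tau$ be any Markov trace, of index $\delta$. Choose $c$
maximal among the cells on which $\tau$ is not identically zero. Both
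$\tau$ and $\tau_c$ induce non-negative common eigenfunctionals on
$K_\Sigma/K_{\Sigma'}$. By Lemma \ref{A1}, $\delta=\delta_c$ and
$\tau=\lambda\tau_c$ on $c$ for some $\lambda>0$. For $x$ as above,
\[
\tau(x)=\tau(\Theta^nx)\ \geq\ \lambda\tau_c(y_n)\ \to\
\lambda\tau_c(x)\,.
\]
So $\tau-\lambda\tau_c$ is non-negative, satisfies the same eigenvalue
equations, and has smaller support than $\tau$. Induction on the support
proves (ii). Together with the monotonicity of $\delta_c$ this gives the
uniqueness in (i). Finally, a combination of the $\tau_c$ is faithful
iff every maximal cell occurs in it, which proves (iii).\qed

\subsection{The transitive case}

The dual ring of $H$ is $\hat H=\Hom_R({}_RH,R)$, with product
$(\varphi\psi)(x)=\psi(x_{(1)}\varphi(x_{(2)}))$. It contains $R$ as the
set of maps $x\mapsto\eps(x)r$ \cite{KSz}.

\begin{thm}\label{markov}
Let $H$ be a transitive finite Hopf algebroid over any field.
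\begin{description}
\item[i)] There is a unique Markov trace $\tau$, and it is faithful. Its
index $\delta$ is called the {\em Markov index} of $H$.
\item[ii)] The matrices of $H\otimes_s-$ and $H\otimes_t-$ on $K_0(H)$
are direct sums of irreducible blocks, all of spectral radius $\delta$.
\item[iii)] Let $\mu,\nu$ label the blocks of $H\otimes_s-$, and let
$\tau_\mu$ equal $\tau$ on the block $\mu$ and zero on the others. For
every $H$-module $V$ which is projective as a left $R$-module there is a
unique non-negative matrix ${\bf d}_V$ such that
\[
\tau_\mu(V\bx Q)=\sum_\nu{\bf d}_V^{\mu\nu}\,\tau_\nu(Q)
\]
for all projective $Q$. It is additive on exact sequences,
${\bf d}_{V\bx W}={\bf d}_V{\bf d}_W$, and $\rho({\bf d}_H)=\delta$.
\item[iv)] $\delta=\lim_n(\dim H^{\bx n})^{1/n}
=\lim_n(\dim\hat H^{\otimes_Rn})^{1/n}$.
\end{description}
\end{thm}
\Proof Part (i) is the one cell case of Theorem \ref{class}. In that
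case $w_c$ and $\tau$ are a strictly positive eigenvector and
eigenfunctional of both matrices, so (ii) follows from Lemma \ref{A2}.

For (iii) note that $V\bx H\cong H\otimes_sV$ is projective. So
$V\bx-$ acts on $K$, and it commutes with right multiplication by
$\eta$. By (ii) the $\tau_\mu$ form a basis of the
$\delta$-eigenfunctionals of that multiplication. This defines
${\bf d}_V$ and shows that it is multiplicative. It is additive because
$-\bx Q$ is exact and exact sequences of projectives split. Every column
of ${\bf d}_H$ has sum $\delta$, so $\rho({\bf d}_H)=\delta$.

We have $\tau(\eta^n)=\delta^{n-1}$. On projective modules the faithful
trace $\tau$ and the dimension bound each other up to constants. This
gives the first equality in (iv). The subring $R$ acts on $\hat H$ by
$(r\varphi r')(x)=\varphi(xr)r'$, so $\hat H$ is the left dual of the
bimodule $H$. Hence $\hat H^{\otimes_Rn}\cong\Hom_R(H^{\bx n},R)$. For a
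projective $R$-module $P$ with $\ell$ indecomposable summands, both
$\dim P$ and $\dim\Hom_R(P,R)$ lie between $\ell$ and $\ell\dim R$. This
gives the second equality.\qed

For a $C^*$-WHA we have $\tau(Q_q)=f_{q^L}d_qf_{q^R}$ in the notation of
II. So ${\bf d}_V$ is the dimension matrix of II conjugated by the
diagonal matrix of the $f_\mu$.

\begin{coro}
Let $A$ be a finite dimensional WHA over any field, and assume that its
hypercenter is a field. Then $A^L\subset A$ and $A^R\subset A$ have a
unique common Markov trace, and it is faithful. All connected components
of these two inclusions, and of the corresponding two inclusions for
$\hat A$, have the same index.
\end{coro}
\Proof Theorem \ref{markov} applies by Lemma \ref{wha}. We have to
identify its blocks with the connected components. Formula
(\ref{traceideal}) used only that $\Sigma$ is closed under
$H\otimes_s-$. So a block and its complement have trace ideals $zA$ and
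$z'A$, with $z,z'$ central idempotents of $A^L$. The idempotent $zz'$
annihilates every simple $A$-module, so $zz'=0$. Since $zA+z'A=A$, we
get $z'=1-z$. As $zA$ and $(1-z)A$ are both ideals, $z$ is central in
$A$. Conversely, every idempotent of $Z^L=A^L\cap\operatorname{Center}A$
splits the matrix of $H\otimes_s-$. So the blocks are the components
$z_\mu^LA^L\subset z_\mu^LA$. The same argument applies to $A^R$.

The hypercenters of $A$ and $\hat A$ are isomorphic (I, Section 2), so
$\hat A$ is transitive too. Composition with the counit of $A$
identifies $R\subset\hat H$ with the opposite of
$\hat A^L\subset\hat A$; see Lemma I.2.6 and Scholium I.2.7. By Lemma
\ref{proj} and Theorem \ref{markov}.iv, $A$ and $\hat A$ have the same
index.\qed

\section{The values of the Markov index}

\subsection{Projectivity over the base}

Let $P_a$, $a\in\Sec R$, be the indecomposable projective left
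$R$-modules, with simple tops $M_a$. Let $TX$ denote $H\otimes_sX$
regarded as a left $R$-module. The functor $T$ is right exact and
preserves projectives. We write $T$ also for its matrix on $K_0(R)$.

If $H$ is transitive then there are a strictly positive vector $w$ and a
strictly positive functional $u$ such that
\begin{equation}\label{M}
Tw=\delta w\,,\qquad uT=\delta u\,.
\end{equation}
Indeed, take for $w$ the restriction of $w_c$, and put
$u(P)=\tau(H\otimes_sP)$. They are strictly positive because $_RR$ is a
summand of $_RH$ and $s$ is injective.

Property (\ref{M}) survives a finite extension of $k$. Extension and
restriction of scalars both commute with $T$, so one extends $w$ and
composes $u$ with restriction.

Let $\fn$ be the largest $H$-submodule of the unit object $R$ that is
contained in $\rad R$. It is an ideal of $R$. For every $H$-module $V$
the subspace $\fn V$ is a submodule, being the image of
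$\fn\bx V\to R\bx V\cong V$.

\begin{thm}\label{projthm}
Assume (\ref{M}). Let $V$ be an $H$-module and let $P\to V$ be its
projective cover as a left $R$-module. Then $TP\to TV$ is a projective
cover, and $V/\fn V$ is a projective $R/\fn$-module.
\end{thm}
\Proof For a left $R$-module $X$ let $\pi(X)$ be the value of $u$ on the
projective cover of $X$. The function $\pi$ is additive on direct sums.
Applying $T$ to the cover of $X$ gives a surjection from a projective
module onto $TX$. Hence
\begin{equation}\label{defect}
\pi(TX)\ \leq\ \delta\,\pi(X)\,,
\end{equation}
with equality iff that surjection is again a projective cover.

Put $X_a=V\otimes_RP_a$. By Lemma \ref{proj}, $TX_a\cong V\otimes_RTP_a$.
Therefore
\[
\sum_aw_a\,\pi(TX_a)\ =\ \sum_{a,b}T_{ba}w_a\,\pi(X_b)\ =\
\delta\sum_bw_b\,\pi(X_b)\,.
\]
Since all $w_a>0$, equality holds in (\ref{defect}) for every $X_a$. It
then holds for $V$, which is a direct sum of copies of the $X_a$. This
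is the first claim.

Let $y$ lie in the kernel of $P\to V$. By the first claim
$x\otimes y\in(\rad R)\,TP$ for all $x\in H$. If $\varphi\colon P\to R$
is left $R$-linear, then so is the map
\[
TP\to R\,,\qquad x\otimes v\mapsto x\cdot\varphi(v)\,.
\]
Hence $H\cdot\varphi(y)\subset\rad R$, which means $\varphi(y)\in\fn$.
As this holds for every $\varphi$, the dual basis lemma gives
$y\in\fn P$. Thus $V/\fn V\cong P/\fn P$.\qed

For example, suppose that the unit object is simple. Invariant ideals
are submodules of it, so $H$ is transitive, and $\fn=0$. Then every
$H$-module is projective over the base.

\subsection{The range of the index}

\begin{thm}\label{rangethm}
Let $k$ be any field. A real number is the Markov index of a transitive
finite Hopf algebroid over $k$ iff it equals $\rho(NC'N^tC)$, where $N$
is a matrix of strictly positive integers and $C,C'$ are square matrices
of non-negative integers with strictly positive diagonals.
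\end{thm}
\Proof All these values are realized in Subsection \ref{ss:HNC}. For the
converse we use only (\ref{M}), so after a finite extension of $k$ we
may assume that $R$ and $H$ are split. By Lemma \ref{A2}, $T$ is a
direct sum of irreducible blocks of spectral radius $\delta$.

Put $\bar P_a=P_a/\fn P_a$. By Nakayama's lemma the submodule $\fn L_q$
is zero. Theorem \ref{projthm} therefore gives non-negative integers
$N_{aq}$ with
\[
L_q\ \cong\ \bigoplus_a\,N_{aq}\,\bar P_a
\]
as left $R$-modules.

We claim that for each $q$ the set $\{a\,|\,N_{aq}>0\}$ is exactly one
block of $T$. The $R$-module $TL_q\cong L_q\otimes_RH$ is a summand of a
multiple of $L_q$. Its projective cover is $\bigoplus_aN_{aq}TP_a$ by
Theorem \ref{projthm}. So the set is a union of blocks. If $a$ belongs
to it then $L_q$ is a quotient of $H\otimes_sP_a$, so the set lies in
the block of $a$. This proves the claim. Every block occurs, because
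$H\otimes_sP_a$ has a simple quotient. Thus $N$ is a direct sum of
strictly positive rectangular blocks $N_\mu$, one for each block $T_\mu$
of $T$.

Introduce the composition multiplicities
\[
C_{ba}=[\bar P_b:M_a]\,,\qquad C'_{pq}=[Q_q/\fn Q_q:L_p]\,.
\]
Both matrices have strictly positive diagonals. The multiplicity of
$Q_q$ in $H\otimes_sP_a$ is
\[
\dim\Hom_R(P_a,L_q)=[L_q:M_a]=(N^tC)_{qa}\,.
\]
The multiplicity of $P_b$ in $_RQ_q$ is that of $\bar P_b$ in
$Q_q/\fn Q_q$. A composition series of this $H$-module splits over
$R/\fn$, since its factors are projective there. So this multiplicity is
$(NC')_{bq}$. Consequently
\[
T\ =\ NC'N^tC\,.
\]
A non-zero off-diagonal block $C_{\nu\mu}$ would give
$T_{\nu\mu}\geq N_\nu C'_{\nu\nu}N_\nu^tC_{\nu\mu}\neq0$, which is
impossible. Hence $T_\mu=N_\mu C'_{\mu\mu}N_\mu^tC_{\mu\mu}$, and
$\delta=\rho(T_\mu)$ has the stated form.\qed

\begin{coro}
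The set of these Markov indices has finitely many elements below any
bound. It contains all positive integers, and its least non-integer
element is $(7+3\sqrt5)/2$.
\end{coro}
\Proof The matrix $T=NC'N^tC$ has strictly positive integer entries. Its
size is therefore at most $\delta$, and
$T_{ab}\leq T_{ab}T_{ba}\leq\delta^2$. This proves finiteness. A row of
$m$ ones with $C=1$, $C'=1$ gives $\delta=m$.

If $N$ has rank one then $\delta=\tr T$ is an integer. Otherwise $N$ has
at least two rows, at least two columns, and an entry $\geq2$. Up to
permutations it then has a submatrix that dominates
$N_0=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. Since
$T\geq NN^t$ entrywise, $\delta\geq\|N_0\|^2=(7+3\sqrt5)/2$. Equality
holds for $N=N_0$, $C=C'=1$.\qed

{\em Remark}\,: The Markov index of a $C^*$-WHA is an eigenvalue of
$\Lambda^t\Lambda$, so it is totally real. For Hopf algebroids this can
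fail. Take $C'=1$ and
\[
N=\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix},\qquad
C=\begin{pmatrix}1&1&0\\0&1&1\\2&0&1\end{pmatrix}.
\]
Then $\delta\in(37,38)$ is a root of $x^3-38x^2+28x-48$. The other two
roots have sum in $(0,1)$ and product greater than $1$, so they are not
real. Hence the cubic is irreducible and $\delta$ is not totally real.

\section{The Haar index}

In this section $A$ is a $C^*$-WHA with trivial hypercenter. As in II, a
sector $q$ has an irreducible module $V_q$, a dimension $d_q$, and left
and right vacua $q^L$, $q^R$. Every pair of vacua occurs as $(q^L,q^R)$
(II, Subsection 3.4). The inclusion matrix $\Lambda(\mu)$ of
$z_\mu^LA^L\subset z_\mu^LA$ has strictly positive entries (Corollary
II.4.10), and $\|\Lambda(\mu)\|^2=\delta$.

Write $A^L\cong\bigoplus_aM_{n_a}(\mathbb C)$. Let $n$ be the vector
$(n_a)$, and let $n^\mu$ be its part belonging to $z_\mu^LA^L$. Then
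$\sum_\mu|n^\mu|^2=\dim A^L$.

\subsection{Two formulae}

\begin{lem}\label{haar}
The number $D=\sum_{q^L=\mu,\,q^R=\nu}d_q^2$ does not depend on $\mu$
and $\nu$, and
\[
I\ =\ D\,\eps(1)\ \geq\ D\dim A^L\,.
\]
Equality holds if $A^L$ is commutative.
\end{lem}
\Proof Put $r_{\mu\nu}=\sum_{q^L=\mu,\,q^R=\nu}d_q[V_q]$ and let
$D_{\mu\nu}$ be the corresponding sum of squares. Let $p^L=\mu$ and
$p^R=\nu$. Frobenius reciprocity and the multiplicativity of $d$ (Lemma
II.3.10) give $[V_p]\,r_{\nu\lambda}=d_p\,r_{\mu\lambda}$. Taking
dimensions, $D_{\nu\lambda}=D_{\mu\lambda}$. Conjugation gives
$D_{\mu\nu}=D_{\nu\mu}$, so all these numbers are equal.

Put $k_\mu=\eps(z_\mu^L)$. Proposition II.4.3, the proof of Lemma
II.5.1, and Corollary II.3.6 give, in this order,
\begin{equation}\label{Ieps}
I\,\eps(1)\ =\ \eps(g_R^{-2})\ =\ \sum_q(\tr_qg)^2\ =\
\sum_qd_q^2\,k_{q^L}k_{q^R}\,.
\end{equation}
The last sum is $D\,\eps(1)^2$, so $I=D\,\eps(1)$.

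The restriction of $\eps$ to $A^L$ is positive and faithful. It thus has
the form $\sum_a\tr_a(\gamma_a^2\,\cdot\,)$ with positive invertible
$\gamma_a$. It has the quasibasis $S(1_{(1)})\otimes1_{(2)}$, so its
index is $1$, which means $\tr_a\gamma_a^{-2}=1$. By the Cauchy-Schwarz
inequality $\tr_a\gamma_a^2\geq n_a^2$, with equality if $n_a=1$.\qed

Let $F_q$ be the matrix of $V_q\otimes_{A^L}-$ on $K_0(A^L)$. Its only
non-zero block maps the part belonging to $q^R$ to the part belonging to
$q^L$. Since $V_{\bar q}$ is the dual bimodule of $V_q$, we have
$F_{\bar q}=F_q^t$. The $q$-th column of $\Lambda$ is $F_qn$, and
$\dim V_q=n^tF_qn$.

\begin{lem}\label{norm}
$\|F_q\|=d_q$.
\end{lem}
\Proof Let $W=(V_{\bar q}\bx V_q)^{\bx m}$. Then
\[
n^t(F_q^tF_q)^mn=\dim W=\sum_p[W:V_p]\dim V_p\,,\qquad
d_q^{2m}=\sum_p[W:V_p]\,d_p\,.
\]
These two quantities bound each other up to constants independent of
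$m$. Since $n$ is strictly positive, the $m$-th root of the first one
tends to $\rho(F_q^tF_q)=\|F_q\|^2$.\qed

\subsection{The range of the two indices}

\begin{thm}\label{pairs}
\begin{description}
\item[i)] For every vacuum $\mu$ of a $C^*$-WHA $A$ with trivial
hypercenter,
\[
\delta\ =\ \|\Lambda(\mu)\|^2\ \leq\ \|\Lambda(\mu)\|_2^2\ \leq\ I\,.
\]
\item[ii)] $I=\delta$ iff $A$ is a weak Kac algebra. This is always the
case if $\delta<4$.
\item[iii)] A pair $(\delta,I)$ occurs as the Markov and Haar index of
such an $A$ iff either $\delta=I\in\{1,2,3\}$, or there is a matrix $N$
of strictly positive integers with $4\leq\delta=\|N\|^2$ and
$\|N\|_2^2\leq I$.
\end{description}
\end{thm}
\Proof By Lemmas \ref{norm} and \ref{haar},
\begin{equation}\label{chain}
\|\Lambda(\mu)\|_2^2=\sum_{q^L=\mu}|F_qn^{q^R}|^2\ \leq\
\sum_{q^L=\mu}d_q^2\,|n^{q^R}|^2=D\dim A^L\ \leq\ I\,.
\end{equation}
This proves (i).

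For (ii) we first show that $A$ is a weak Kac algebra under the
condition
\[
(*)\qquad\mbox{every $\Lambda(\mu)$ has rank one, and }
\eps(1)=\dim A^L\,.
\]
The column of $\Lambda(\mu)$ belonging to the vacuum sector $\mu$ is
$n^\mu$. So if $(q^L,q^R)=(\mu,\nu)$, then $F_qn^\nu$ is a multiple of
$n^\mu$, and $F_q^tn^\mu$ is a multiple of $n^\nu$. Thus $n^\nu$ is a
strictly positive eigenvector of the only non-zero block of $F_q^tF_q$.
Its eigenvalue must be $\|F_q\|^2=d_q^2$. It follows that
$\dim V_q=d_q|n^\mu||n^\nu|$, and by (\ref{Ieps})
\[
\dim A=D(\dim A^L)^2=I\,\eps(1)=\eps(g_R^{-2})\,.
\]
By Lemma II.5.1 this says that $A$ is a weak Kac algebra.

If $I=\delta$ then equality holds throughout (i) and (\ref{chain}),
which gives $(*)$. If $\delta<4$ then all entries of every
$\Lambda(\mu)$ equal $1$. In particular all $n_a=1$, so $(*)$ holds by
Lemma \ref{haar}. Conversely, for a weak Kac algebra $I=\delta$ is an
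integer by Theorem II.5.2.

The necessity in (iii) follows from (i) and (ii), with $N=\Lambda(\mu)$.
The three exceptional pairs come from cyclic groups. Now let $N$ be
given with $\|N\|^2\geq4$. If all its entries are $1$, then
$\|N\|^2=\|N\|_2^2$ is an integer $m\geq4$. In that case replace $N$ by
the row $(2,1,\dots,1)$ with $m-4$ ones, which has the same two norms.
So we may assume that $N$ has an entry $\geq2$. Subsection \ref{ss:ANg}
then realizes $\delta=\|N\|^2$ with every $I\geq\|N\|_2^2$.\qed

That the Haar and the Markov conditional expectations agree only for
weak Kac algebras was already observed in \cite{Sz}. Part (i) also gives
a quantitative form of the integrality statement in Theorem II.5.2.

\begin{coro}
$I$ is at least the sum of the algebraic conjugates of $\delta$. If
$\delta$ is not an integer then
\[
I\ \geq\ \delta+\delta^{-1}\,,
\]
and equality holds for infinitely many values of $\delta$.
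\end{coro}
\Proof The conjugates of $\delta$ are non-zero eigenvalues of the
positive semidefinite integer matrix $\Lambda(\mu)\Lambda(\mu)^t$, whose
trace is at most $I$. Their product is a positive integer. So if there
are $m\geq2$ of them, one conjugate other than $\delta$ is at least
$\delta^{-1/(m-1)}\geq\delta^{-1}$. For equality take
$N=\left(\begin{smallmatrix}1&1\\j&j+1\end{smallmatrix}\right)$ with
$j\geq1$ and $I=\|N\|_2^2$.\qed

\section{Special cases}

\subsection{The $C^*$-WHA's $A(N,\gamma)$}\label{ss:ANg}

The following family is of the weighted double groupoid type studied by
Andruskiewitsch and Natale \cite{AN}. When $N$ has one column it is the
algebra $B\otimes B^{op}$ of II, Subsection 5.2.

Let $N$ be a matrix of strictly positive integers. Take a rectangular
array of boxes and put $N_{ij}$ symbols $\alpha$ into the box in row $i$
and column $j$. Choose weights $\gamma_\alpha>0$ such that
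\begin{equation}\label{box}
\sum_{\alpha\in\,\rm box}\gamma_\alpha^{-2}=1\qquad\mbox{for every box.}
\end{equation}
Let $A$ have the basis $e^{\alpha\alpha'}_{\beta\beta'}$, where each of
the pairs $(\alpha,\alpha')$ and $(\beta,\beta')$ lies in a common row,
and each of the pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ lies in a
common column. All sums below run over the indices allowed by this rule.
Define
\begin{align*}
e^{\alpha\alpha'}_{\beta\beta'}\,e^{\kappa\kappa'}_{\lambda\lambda'}
&=\delta_{\alpha'\kappa}\delta_{\beta'\lambda}\,
e^{\alpha\kappa'}_{\beta\lambda'}\,,&
(e^{\alpha\alpha'}_{\beta\beta'})^*&=e^{\alpha'\alpha}_{\beta'\beta}\,,\\
\Delta(e^{\alpha\alpha'}_{\beta\beta'})
&=\sum_{\kappa,\kappa'}\frac{e^{\alpha\alpha'}_{\kappa\kappa'}\otimes
e^{\kappa\kappa'}_{\beta\beta'}}{\gamma_\kappa\gamma_{\kappa'}}\,,&
\eps(e^{\alpha\alpha'}_{\beta\beta'})
&=\delta_{\alpha\beta}\delta_{\alpha'\beta'}\,
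\gamma_\alpha\gamma_{\alpha'}\,,\\
S(e^{\alpha\alpha'}_{\beta\beta'})
&=\frac{\gamma_\alpha\gamma_{\beta'}}{\gamma_{\alpha'}\gamma_\beta}\,
e^{\beta'\beta}_{\alpha'\alpha}\,.
\end{align*}
The basis is a system of matrix units, with one simple summand for each
pair $(i,i')$ consisting of the rows of $\alpha$ and $\beta$. Clearly
$\Delta$ is coassociative and $^*$-preserving, with counit $\eps$. In
the product of the coproducts of two composable basis elements, the
inner summation index runs over one box with weight $\gamma^{-2}$. So
$\Delta$ is multiplicative by (\ref{box}).

For $\kappa,\kappa'$ in a common box put
$l_{\kappa\kappa'}=\sum_\beta e^{\kappa\kappa'}_{\beta\beta}$ and
$r_{\kappa\kappa'}=\sum_\alpha e^{\alpha\alpha}_{\kappa\kappa'}$. Then
\[
\Delta(1)=\sum_{\kappa,\kappa'}
\frac{r_{\kappa\kappa'}\otimes l_{\kappa\kappa'}}
{\gamma_\kappa\gamma_{\kappa'}}\,,\qquad
l_{\kappa\kappa'}r_{\lambda\lambda'}=r_{\lambda\lambda'}l_{\kappa\kappa'}
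=e^{\kappa\kappa'}_{\lambda\lambda'}\,,
\]
where the last symbol is zero if the two boxes lie in different columns.
This gives the unit axioms.

For basis elements $x,y,z$, at most one term of $\Delta(y)$ contributes
to $\eps(xy_{(1)})\eps(y_{(2)}z)$. It contributes exactly when
$\eps(xyz)\neq0$, and its coefficient cancels the two surplus weights.
This is one counit axiom. The other follows because exchanging upper and
lower indices preserves the product and $\eps$ and reverses $\Delta$.

For $x=e^{\alpha\alpha'}_{\beta\beta'}$ the counital maps are
\[
\sqcap^L(x)=\delta_{\alpha'\beta'}\frac{\gamma_{\alpha'}}{\gamma_\beta}\,
l_{\alpha\beta}\,,\qquad
\sqcap^R(x)=\delta_{\alpha\beta}\frac{\gamma_\alpha}{\gamma_{\alpha'}}\,
r_{\alpha'\beta'}\,.
\]
The expressions $x_{(1)}S(x_{(2)})$, $S(x_{(1)})x_{(2)}$ and
$\sqcap^R(x_{(1)})S(x_{(2)})$ equal $\sqcap^L(x)$, $\sqcap^R(x)$ and
$S(x)$, respectively, each multiplied by one sum of the form
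(\ref{box}). So $A$ is a $C^*$-WHA.

The $l_{\kappa\kappa'}$ span
$A^L\cong\bigoplus_{i,j}M_{N_{ij}}(\mathbb C)$. The sector $(i,i')$
contains the simple $A^L$-module $(i,j)$ with multiplicity $N_{i'j}$,
and contains no others. Hence the vacua are the rows, and
$\Lambda(i)=N^t$. There is exactly one sector for each pair of vacua, so
the hypercenter is trivial and $D=1$. By Lemma \ref{haar},
\[
\delta=\|N\|^2\,,\qquad I=\eps(1)=\sum_\alpha\gamma_\alpha^2\,.
\]
The choice $\gamma_\alpha^2=N_{ij}$ on the box $(i,j)$ gives
$I=\|N\|_2^2$. If some box holds two symbols, $I$ is unbounded on the
connected set of weights satisfying (\ref{box}). It then takes every
value $\geq\|N\|_2^2$.

\subsection{The Hopf algebroids $H(N,C,C')$}\label{ss:HNC}

We use two theorems of Schauenburg \cite{Sch1,Sch2}. For an algebra $H$
with a homomorphism $R\otimes R^{op}\to H$, bialgebroid structures on
$H$ correspond to those monoidal structures on the category of all
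$H$-modules for which the forgetful functor to $R$-bimodules is strict
monoidal. The two Galois maps are bijective iff this functor preserves
the two inner Hom functors.

Let $N,C,C'$ be as in Theorem \ref{rangethm}. Choose quiver algebras $B$
and $B'$ with radical square zero, with vertex idempotents $e_i$ and
$f_j$, such that
\[
\dim e_iBe_{i'}=C_{ii'}\,,\qquad\dim f_jB'f_{j'}=C'_{jj'}\,.
\]
Put $m=\sum N_{ij}$. Let $e\in M_m(B\otimes B')$ be the diagonal
idempotent in which $e_i\otimes f_j$ occurs $N_{ij}$ times. Since all
$N_{ij}>0$, the algebra $R=eM_m(B\otimes B')e$ is Morita equivalent to
$B\otimes B'$. Consider the functor
\[
F(X)=eM_m(B\otimes X)e
\]
from all $B'$-bimodules to $R$-bimodules. It is the composite of
$X\mapsto B\otimes X$ with a monoidal equivalence. Therefore it is
strong monoidal and preserves both inner Homs. It is also exact and
faithful and preserves sums and products, so it is represented by a
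finitely generated projective generator $G$.

Thus $H=\End(G)^{op}$ is a bialgebroid over $R$ with bijective Galois
maps, whose modules are the $B'$-bimodules. Since $F(B'\otimes B')$ is
projective on either side, $H$ is a finite Hopf algebroid.

The indecomposable projectives are $Q_{jj'}=B'f_j\otimes f_{j'}B'$, and
\[
Q_{jj'}\bx Q_{ll'}\ \cong\ C'_{j'l}\,Q_{jl'}\,.
\]
So there is one cell, and $K$ is a space of square matrices with the
product $(x,y)\mapsto xC'y$. The coordinate of $\eta$ at $Q_{jj'}$ is
$\dim F(L_{jj'})=(N^tCN)_{jj'}$. Hence
\[
\delta=\rho(C'N^tCN)=\rho(NC'N^tC)\,.
\]

\subsection{A Hopf algebroid without faithful Markov trace}
\label{ss:counter}

We use the following result of \cite{BSz2}. Let $\iota$ be an object of
an additive monoidal category with a two-sided dual $\bar\iota$. Assume
that $\iota\bar\iota\iota$ and $\bar\iota\iota\bar\iota$ are summands of
multiples of $\iota$ and $\bar\iota$, respectively. Then
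$H=\End(\iota\bar\iota)$ is a Hopf algebroid over $R=\End\iota$, with
$s(r)=r\otimes{\rm id}$. It has a bijective antipode and is finitely
generated projective over its base.

For $i=1,2$ let $B_i=k[x]/(x^{i+1})$. Put $B=B_1\times B_2$, and regard
$U_i=B_i\otimes B_i$ as a $B$-bimodule. Consider the finite direct sums
of copies of $B$, $U_1$ and $U_2$. As morphisms take the bimodule maps
whose components between copies of $B$ lie in the local algebra
$k1+\rad B$. These are closed under composition, because every composite
$B\to U_i\to B$ lies in $\rad B$. They are also closed under
$\otimes_B$.

We obtain a Krull-Schmidt monoidal category with three indecomposable
objects: the unit $B$, and $U_1$, $U_2$, which satisfy
\[
U_iU_i\cong(i+1)U_i\,,\qquad U_1U_2=U_2U_1=0\,.
\]
Each $U_i$ is its own two-sided dual, since $B_i$ is a Frobenius algebra
and the duality maps have no component $B\to B$. So
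$\iota=\bar\iota=B\oplus U_1\oplus U_2$ satisfies the hypotheses. The
base $R$ has no non-trivial central idempotent, since
$\Hom(U_i,B)\neq0$. In particular $H$ is not a direct sum of two Hopf
algebroids.

The projective $H$-modules are $Q(X)=\Hom(X,\iota\bar\iota)$. As an
$R$-module $Q(X)\cong\Hom(X\iota,\iota)$, so
$H\otimes_sQ(X)\cong Q(X\iota\bar\iota)$. In particular
\[
H\otimes_sQ(U_1)\cong9\,Q(U_1)\,,\qquad
H\otimes_sQ(U_2)\cong16\,Q(U_2)\,.
\]
No faithful trace can therefore be Markov, even for the single inclusion
$s(R)\subset H$.

The Galois maps cannot be dispensed with either. The upper triangular
$2\times2$ matrices with $\Delta(e_{ij})=e_{ij}\otimes e_{ij}$ form a
weak bialgebra with trivial hypercenter. Restriction followed by
induction acts on its $K_0$ by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and this
matrix has no strictly positive eigenfunctional.

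\appendix
\section{On non-negative matrices}

The two facts below are standard consequences of the Perron-Frobenius
theorem. We include them in the form used in the text.

\begin{lem}\label{A1}
Let $X$ and $Y$ be commuting non-negative matrices such that $X+Y$ is
irreducible. Then they have a common strictly positive eigenvector.
Their non-zero, non-negative common eigenfunctionals are strictly
positive and are multiples of each other.
\end{lem}
\Proof The Perron-Frobenius eigenspace of $X+Y$ is one dimensional. It
is spanned by a strictly positive vector and is invariant under $X$ and
$Y$. Any non-zero, non-negative eigenfunctional of $X+Y$ is a multiple
of its Perron-Frobenius eigenfunctional.\qed

\begin{lem}\label{A2}
Let $X$ be a non-negative matrix with $Xw=\delta w$ and $uX=\delta u$,
where $w$ and $u$ are strictly positive and $\delta>0$. Then $X$ is a
direct sum of irreducible matrices, each of spectral radius $\delta$.
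\end{lem}
\Proof The $i$-th row and the $i$-th column of the matrix
$(u_iX_{ij}w_j)$ both have sum $\delta u_iw_i$. Hence for every set
$\Sigma$ of indices
\[
\sum_{i\in\Sigma,\ j\notin\Sigma}u_iX_{ij}w_j\ =\
\sum_{i\notin\Sigma,\ j\in\Sigma}u_iX_{ij}w_j\,.
\]
So one off-diagonal corner of $X$ vanishes iff the opposite corner does.
This makes $X$ a direct sum of irreducible blocks. Each block has a
strictly positive eigenvector with eigenvalue $\delta$, so its spectral
radius is $\delta$.\qed

\end{document}
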